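# Commutation first: a short proof of Trujillo's uniqueness theorems for KAM curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Trujillo proved that an analytic near-integrable system commutes with every analytic symplectic system that preserves a $C^\infty$-uniqueness set of its KAM tori. If the rotation vectors also agree, the two systems coincide. His proof builds a normal form for the second system. We show that this normal form is unnecessary. Commutation follows in one line from an identity principle, both for maps and for flows. The remaining conclusions follow because orbits on a KAM torus are dense.

## 1. The theorems

### Setting

Let $\mathbb T=\mathbb R/\mathbb Z$, let $B\subset\mathbb R^d$ be an open ball, and give $D=\mathbb T^d\times B$ the symplectic form $\sigma=dx\wedge dy$. For a function $f$, write $X_f$ for its Hamiltonian vector field and $\Phi_f$ for its time-one map. "Smooth" means $C^\infty$, and "analytic" means real analytic.

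Let $F:D\to\mathbb T^d\times\mathbb R^d$ be an analytic exact symplectic embedding, or let $H:D\to\mathbb R$ be an analytic Hamiltonian. Assume that the system is close enough to a non-degenerate integrable one for the KAM theorem to apply. This theorem is due to Pöschel [P] for flows and Shang [Sh] for maps, in the form used in [T, Theorems 3.1 and 3.4]. It provides the data that define the KAM curve:

- a set $K\subset\mathbb R^d$ with an open neighbourhood $U$;
- smooth symplectic coordinates $(\theta,I)\in\mathbb T^d\times U$ on an open subset of $D$;
- a smooth function $h=h(I)$ whose frequency map $\nabla h$ is a diffeomorphism onto its image and takes $K$ onto a set $\Omega$ of Diophantine vectors.

In these coordinates, for all $I\in K$,
$$
F(\theta,I)=(\theta+\nabla h(I),\,I),\qquad\text{respectively}\qquad X_H(\theta,I)=(\nabla h(I),\,0). \tag{1}
$$

For $\omega=\nabla h(I)\in\Omega$, let $T_\omega$ be the torus $\mathbb T^d\times\{I\}$. It is a Lagrangian graph over $x$. The *KAM curve* is the family $\omega\mapsto T_\omega$. From the Diophantine condition we use only that $\mathbb Z\omega$ is dense in $\mathbb T^d$. Rotation vectors are measured in the angle $x$, or equivalently in the homotopic angle $\theta$.

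A set $\Gamma\subset\mathbb R^d$ is a *$C^\infty$-uniqueness set at $\omega_0$* if every smooth function that vanishes on $\Gamma$ has zero Taylor series at $\omega_0$. Multiplying by a cut-off function shows that this property is local at $\omega_0$.

**Throughout, $\Gamma\subset\Omega$ is a $C^\infty$-uniqueness set at $\omega_0\in\Gamma$.** We put
$$
T_0=T_{\omega_0},\qquad Z=\bigcup_{\omega\in\Gamma}T_\omega .
$$

As in [T], the invertibility of $\nabla h$ matters only near $T_0$. There it also follows from the Whitney smoothness of the KAM curve, by differentiating $\nabla h(I(\omega))=\omega$ at $\omega_0$.

### Statements

**Theorem A** (maps; [T, Theorem 3.2]). *Let $G:D\to\mathbb T^d\times\mathbb R^d$ be an analytic symplectic embedding that leaves $T_\omega$ invariant for every $\omega\in\Gamma$. Then:*

- **(a)** *$F\circ G=G\circ F$ on a neighbourhood of $T_0$.*
- **(b)** *$G$ acts as a translation $\theta\mapsto\theta+\alpha_\omega$ on $T_\omega$ for $\omega=\omega_0$, and for every $\omega\in\Gamma$ close to $\omega_0$.*
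- **(c)** *If $G$ has rotation vector $\omega$ on $T_\omega$ for every $\omega\in\Gamma$, then $F=G$.*

**Theorem B** (flows; [T, Theorem 3.5]). *Let $L:D\to\mathbb R$ be an analytic Hamiltonian whose flow leaves $T_\omega$ invariant for every $\omega\in\Gamma$. Then:*

- **(a)** *$\{H,L\}=0$ on $D$, so the two flows commute.*
- **(b)** *On every $T_\omega$ with $\omega\in\Gamma$, the field $X_L$ is a constant $(\alpha_\omega,0)$. In particular, if $\alpha_\omega\parallel\omega$, then $X_L\parallel X_H$ on $T_\omega$.*
- **(c)** *If $\alpha_\omega\parallel\omega$ for every $\omega\in\Gamma$, then $L=\varphi\circ H$ near $T_0$ for an analytic function $\varphi$. If $\alpha_\omega=\omega$ for every $\omega\in\Gamma$, then $L-H$ is constant.*

In particular, the restriction of the KAM curve to $\Gamma$ determines the map or the flow.

In [T], part (b) is phrased as "$T_0$ is a KAM torus" for $G$ or $L$. What is proved there is conjugacy to a translation. The vector $\alpha_{\omega_0}$ need not be Diophantine, as $G=\mathrm{id}$ and $L=0$ show.

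### Previous work and what is new

Carminati, Marmi and Sauzin [CMS] proved that the KAM curve of the analytic standard family is determined by its restriction to a set of positive measure. Theorems A and B, in all dimensions, are due to Trujillo [T]. I know of no proof of them other than his.

Recently, Fierobe, Kaloshin and Trujillo [FKT, Corollary 3.2] proved a uniqueness statement for analytic billiard-like maps. It assumes that the *parametrizations* of the invariant curves coincide, so that the two maps agree pointwise on those curves.

What is new here is the proof. In [T], the second system is first put in integrable normal form modulo flat terms, and commutation is read off from that form. We prove commutation first, with no information about the dynamics of the second system on the tori. Section 4 lists the steps this removes.

The tools are classical:

- Noether's principle, that a symplectic map preserving a Hamiltonian commutes with its flow;
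- interpolation of a map by a Hamiltonian flow to infinite order, familiar from billiards [MM];
- the vanishing of a Poisson bracket on a common invariant Lagrangian submanifold, used for example in [So];
- the fact that only translations commute with a minimal translation.

The lemma below is in substance Trujillo's [T, Proposition 2.3 and Lemma 2.5], and we reprove it.

## 2. Proofs

For smooth maps $u,v$ defined near $T_0$, write $u\approx v$ if they have the same Taylor series at every point of $T_0$. We use two standard facts.

- By the chain rule, $\approx$ does not depend on coordinates and is compatible with composition of maps that preserve $T_0$.
- If $f\approx g$ are Hamiltonians and the flow of $f$ preserves $T_0$, then $\Phi_f\approx\Phi_g$. Indeed, the two flows have the same orbits in $T_0$. Along these orbits, their derivatives of each order solve the same variational equations with the same initial values.

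**Lemma.** *If $u=v$ on the part of $Z$ near $T_0$, then $u\approx v$. Hence, if $u$ and $v$ are also analytic on a connected open neighbourhood of $T_0$, they are equal there.*

*Proof.* Use $\theta$ and $\omega=\nabla h(I)$ as coordinates. For fixed $\theta$, the difference $u-v$ vanishes for all $\omega\in\Gamma$ near $\omega_0$. Therefore $\partial_\omega^k(u-v)(\theta,\omega_0)=0$ for every multi-index $k$ and every $\theta$. Differentiating this identity in $\theta$ gives the remaining derivatives. ∎

### Proof of Theorem A

**(a)** By (1), $F=\Phi_h$ on $Z$. Since $h$ is constant on each torus, $h\circ G=h$ on $Z$. The Lemma gives $F\approx\Phi_h$ and $h\circ G\approx h$. Therefore
$$
F\circ G\;\approx\;\Phi_h\circ G\;=\;G\circ\Phi_{h\circ G}\;\approx\;G\circ\Phi_h\;\approx\;G\circ F, \tag{2}
$$
where the equality holds because $G$ is symplectic. Both ends of (2) are analytic, so they are equal near $T_0$.

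**(b)** Let $\omega\in\Gamma$ be so close to $\omega_0$ that $F$ and $G$ commute on $T_\omega$. Write $G|_{T_\omega}$ as $\theta\mapsto\theta+\alpha(\theta)$, with $\alpha:\mathbb T^d\to\mathbb T^d$ continuous. Commutation says that $\alpha(\theta+\omega)=\alpha(\theta)$. Since $\mathbb Z\omega$ is dense, $\alpha$ is a constant $\alpha_\omega$.

**(c)** The translation in (b) has rotation vector $\alpha_\omega$, so $\alpha_\omega=\omega$ in $\mathbb T^d$. Thus $F=G$ on the part of $Z$ near $T_0$. By the Lemma, $F=G$ on $D$. ∎

### Proof of Theorem B

**(a)** At each point of $Z$, the fields $X_H$ and $X_L$ are tangent to the same Lagrangian torus. Hence
$$
\{H,L\}=\sigma(X_H,X_L)=0\quad\text{on }Z. \tag{3}
$$
By the Lemma, $\{H,L\}=0$ on $D$.

**(b)** On $T_\omega$ write $X_L=(\alpha(\theta),0)$. By (a), this field is invariant under the flow of $H$, which means that $\alpha(\theta+t\omega)=\alpha(\theta)$ for all $t$. So $\alpha$ is constant.

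**(c)** By (b), the analytic form $dH\wedge dL$ vanishes on $Z$. By the Lemma, it vanishes on $D$.

Fix $p\in T_0$. Since $\omega_0\ne0$, we have $dH(p)\neq0$, so $H$ is the first coordinate of an analytic coordinate box around $p$. In this box, $dH\wedge dL=0$ says that $L=\varphi\circ H$, with $\varphi$ analytic on an open interval $J\ni H(p)$. By analytic continuation, $L=\varphi\circ H$ on the component of $H^{-1}(J)$ that contains $p$. This component contains $T_0$, because $H$ is constant along a dense orbit of $T_0$.

Finally, if $\alpha_\omega=\omega$ for all $\omega\in\Gamma$, then $dL=dH$ on $Z$, and hence on $D$. ∎

## 3. The integrability results

Theorems A and B are now proved. The other two theorems of [T] also follow from (3).

**Corollary C** ([T, Theorem 3.6] is the case $\omega=\omega_0$). *Let $L_1=H,L_2,\dots,L_d$ satisfy the hypothesis of Theorem B. Suppose that their rotation vectors on $T_\omega$ are linearly independent for some $\omega\in\Gamma$. Then near $T_\omega$ there are analytic symplectic angle-action coordinates in which every $L_i$ depends only on the actions.*

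*Proof.* As in (3), $\{L_i,L_j\}=0$ on $Z$, and hence on $D$. The map $\mathbf L=(L_1,\dots,L_d)$ is constant on the invariant Lagrangian torus $T_\omega$. By Theorem B(b), it has rank $d$ there. These are the hypotheses of the Liouville–Arnold theorem. Its classical proof is short when the torus is a graph, so we include it.

Since $T_\omega$ is a graph, $\partial_y\mathbf L$ is invertible along it. The nearby level sets $\mathbf L=c$ are therefore graphs $y=P(x,c)$, with $P$ analytic and $\partial_cP$ invertible. They are Lagrangian because the $L_i$ are in involution. Hence
$$
P(x,c)=a(c)+\partial_xu(x,c),
$$
with $a$ and $u$ analytic and $u$ periodic in $x$.

If $Da(c)v=0$, then $\partial_cP\,v$ vanishes at a maximum of $x\mapsto\partial_cu(x,c)\,v$, which forces $v=0$. So we may use $a$ as the parameter in place of $c$.

Put $\vartheta=x+\partial_au$. The matrix $\partial_x\vartheta=(\partial_aP)^{\mathsf T}$ is invertible. Thus $x\mapsto\vartheta$ is a covering of $\mathbb T^d$ homotopic to the identity, and so it is a diffeomorphism. The analytic coordinates $(\vartheta,a)$ are symplectic, with generating function $a\cdot x+u(x,a)$. In them $\mathbf L=c(a)$. ∎

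For $d=2$ this gives the dichotomy of [T, Theorem 3.7].

- If $\alpha_{\omega_0}\nparallel\omega_0$, then $H$ and $L$ are simultaneously integrable near $T_0$, by Corollary C.
- If $\alpha_{\omega_0}\parallel\omega_0$, then $X_L\parallel X_H$ on $T_0$, and there are two cases. If $\alpha_\omega\parallel\omega$ for all $\omega\in\Gamma$ near $\omega_0$, then Theorem B(c), applied to that part of $\Gamma$, gives $L=\varphi\circ H$ near $T_0$. Otherwise, Corollary C applies to tori arbitrarily close to $T_0$. Every neighbourhood of $T_0$ then contains a connected open set foliated by common invariant tori.

## 4. Comparison with the original proof

Both proofs start from the KAM data (1) and the identity principle. After that they differ as follows.

| Conclusion | In [T] | Here |
|---|---|---|
| Maps commute | Expand $G$ in components, compute the symplectic condition in block matrices modulo flat terms, average over the angles, and compose the normal forms | Line (2) |
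| Flows commute | Derive averaged normal forms for both Hamiltonians, compute their bracket modulo flat terms, and transport it back | Line (3) |
| $F=G$ | Match the Taylor series of the averaged normal forms using the rotation vectors | By density of orbits, the maps are equal on the tori |
| $X_L\parallel X_H$ everywhere | Construct a smooth proportionality factor modulo flat terms and verify a projection identity | $dH\wedge dL=0$ on the tori |
| Simultaneous integrability | Construct a non-symplectic conjugacy, normalize it, and correct it with a foliated Darboux lemma proved by Moser's method | Line (3) and one generating function |

The new order also avoids a delicate point. On its own, an averaged normal form gives the rotation vector on $T_\omega$ only up to an error $O(|\omega-\omega_0|^\infty)$. The definition of a uniqueness set requires exact vanishing, and the difference matters. For example, the cusp $\{(s,t):|t|\le e^{-1/s^2}\}$ is a uniqueness set at the origin. The function $t$ decays faster than every power along it, but has non-zero Taylor series. Here the dynamics on the tori is identified exactly, so this issue does not arise.

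Finally, the shorter proof gives slightly more.

1. The second system is shown to be linear on all the common tori near $T_0$, and for flows on all the $T_\omega$ with $\omega\in\Gamma$. The statements in [T] give this on $T_0$.
2. For Theorem A(a), it suffices that $G$ preserves $T_0$ and that $h\circ G=h$ on $Z$.
3. Theorem B uses only the analytic half of the Lemma. It therefore holds for any family of KAM tori whose union is not contained in the zero set of a non-zero analytic function on $D$, with $T_0$ any member of the family.
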